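# Essentially chief series beyond local compactness, and their optimal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reid and Wesolek proved that every compactly generated locally compact group has a finite normal series whose factors are compact, discrete or chief. We extend this theorem, with its chain conditions and its Jordan–Hölder theorem, to every Polish group generated by a Roelcke precompact identity neighbourhood. The compact factors are replaced by factors lying in the image of an arbitrarily small identity neighbourhood. For locally compact groups we also improve the known bounds on the length of the series and on the number of non-negligible chief blocks, and we show that the new bounds are optimal.

## 1. Introduction

All groups are Hausdorff, and $\mathcal N(G)$ is the set of closed normal subgroups of $G$. A *normal series of length $m$* is a chain $1=G_0\le\dots\le G_m=G$ in $\mathcal N(G)$. A factor $K/H$ is *chief* if $H<K$ and no member of $\mathcal N(G)$ lies strictly between $H$ and $K$. A non-empty family in $\mathcal N(G)$ is *filtering* if any two members contain a third. It is *directed* if any two members are contained in a third.

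Factors $K_1/H_1$ and $K_2/H_2$ are *associated* if $\overline{K_1H_2}=\overline{K_2H_1}$ and $K_i\cap\overline{H_1H_2}=H_i$ for $i=1,2$. This is an equivalence relation on non-abelian chief factors [RW22, Proposition 6.8]. Its classes are the *chief blocks*.

Let $G$ be a compactly generated locally compact group. Write $\dim^\infty G$ for the dimension of the quotient of $G^\circ$ by its largest compact normal subgroup. A *Cayley–Abels graph* for $G$ is a connected locally finite graph on which $G/G^\circ$ acts vertex-transitively with compact open stabilisers. The least degree of such a graph is $\deg G$. Call a factor *large* if it is neither compact nor discrete.

### Previous results

Building on Caprace and Monod [CM], Reid and Wesolek [RW18a] proved the following for such a group $G$, with $n=\dim^\infty G$ and $d=\deg G$.

1. Every normal series has a refinement whose factors are compact, discrete or chief. If the series has length $m$ and includes $G^\circ$, the refinement can be taken of length at most $2m+2n+3d$, with at most $n+d$ large factors.
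2. Filtering and directed families in $\mathcal N(G)$ stabilise up to a compact-by-discrete factor.
3. If $G$ is second countable, at most $n+d$ chief blocks have no compact or discrete representative. Each of these occurs exactly once in every series whose factors are compact, discrete or chief.

They analysed the chief factors further in [RW18b]. In [RW22] they developed the uniqueness theory for all Polish groups, but without an existence theorem. Remark 1.1 of that paper raises the possibility that some property of a countable structure forces its automorphism group to have chief factors. See [CW] and [L] for surveys. To my knowledge, neither the local compactness hypothesis nor the bounds above have been improved.

### New results

Call a subset $B$ of a topological group *bounded* if it is Roelcke precompact: for every identity neighbourhood $W$ there is a finite set $F$ with $B\subseteq WFW$. In a locally compact group this means that $B$ is relatively compact.

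Call $G$ **admissible** if it is Polish or locally compact, and is generated by a bounded identity neighbourhood. The locally compact admissible groups are exactly the compactly generated ones. By [Z] and [BT], the admissible groups also include:

- all Roelcke precompact Polish groups, in particular the automorphism groups of countable $\aleph_0$-categorical structures;
- the isometry groups of the Urysohn space and of separable Hilbert space;
- every closed vertex-transitive group of automorphisms of a countable connected graph, possibly of infinite degree, that has finitely many orbits on tuples of each given length and diameter.

Let $V$ be an identity neighbourhood. A factor $K/H$ is *$V$-small* if $K\subseteq HV$. It is *bounded* if it is a bounded subset of $G/H$. If $V$ is bounded, then $V$-small factors are bounded.

A normal series is *essentially chief* if each factor is bounded, discrete or chief. A chief block is *negligible* if it has a bounded or discrete representative. For locally compact groups these are the definitions of [RW18a].

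**Theorem A.** *Let $G$ be admissible and let $V$ be an identity neighbourhood. There is an integer $c=c(G,V)$ with the following property. Every normal series of length $m$ has a refinement of length at most $2m+3c$ in which each factor is $V$-small, discrete or chief, and at most $c$ factors are neither $V$-small nor discrete.*

*In particular, every normal series of $G$ has an essentially chief refinement.*

Since $V$ is arbitrary, the theorem has content even when $G$ itself is bounded. For example, suppose that some identity neighbourhood contains no non-trivial normal subgroup, as for the graph automorphism groups above. Refining $1\le N\le G$ shows that every non-trivial $N\in\mathcal N(G)$ contains a non-trivial discrete normal subgroup of $G$ or a minimal closed normal subgroup of $G$. Related earlier results are in [CM] for locally compact groups and in [MP] for primitive permutation groups.

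**Theorem B.** *Let $G$ be admissible and let $V$ be an identity neighbourhood.*

1. *If $\mathcal F\subseteq\mathcal N(G)$ is filtering and $M=\bigcap\mathcal F$, there are $N\in\mathcal F$ and $K\in\mathcal N(G)$ with $M\le K\le N$ such that $K/M$ is $V$-small and $N/K$ is discrete.*
2. *If $\mathcal D\subseteq\mathcal N(G)$ is directed and $L=\overline{\bigcup\mathcal D}$, there are $N\in\mathcal D$ and $K\in\mathcal N(G)$ with $N\le K\le L$ such that $K/N$ is $V$-small and $L/K$ is discrete.*
3. *If $G$ is Polish, it has finitely many non-negligible chief blocks. Each is represented by exactly one factor of every essentially chief series.*

For locally compact groups we obtain sharper bounds, without requiring the series to include $G^\circ$.

**Theorem C.** *Let $G$ be compactly generated and locally compact, with $n=\dim^\infty G$ and $d=\deg G$. Every normal series of length $m$ has an essentially chief refinement of length at most*
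$$2m+2n+3\lfloor d/2\rfloor ,$$
*with at most $n+\lfloor d/2\rfloor$ large factors. If $G$ is second countable, the number of non-negligible chief blocks is at most*
$$\lfloor n/3\rfloor+\lfloor d/2\rfloor .$$

**Theorem D.** *Let $m\ge1$, $n\ge0$ and $k\ge7$. There are compactly generated second countable locally compact groups of degree $2k$ of each of the following kinds.*

1. *A group with $\dim^\infty=n$ and a normal series of length $m$, all of whose essentially chief refinements have length at least $2m+2n+3k$.*
2. *A group with $\dim^\infty=3n$ and exactly $n+k$ non-negligible chief blocks.*

Thus, for all $m\ge1$, $n\ge0$ and $d\ge14$, the two displayed bounds in Theorem C are the exact maxima over groups with $\dim^\infty G\le n$ and $\deg G\le d$.

The proofs of Theorems A and B use neither Cayley–Abels graphs nor the solution of Hilbert's fifth problem, which are the two tools of [RW18a]. The main step is Proposition 2.5, a substitute for compactness that holds for normal subgroups. Theorem C refines the strategy of [CM] and [RW18a].

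## 2. Normal subgroups and bounded sets

We use freely that $WN=NW$ when $N$ is normal. The first lemma is due to Zielinski [Z, §5].

**Lemma 2.1.** *If $G$ has a bounded identity neighbourhood, then finite unions, inverses and products of bounded sets are bounded.*

*Proof.* Unions and inverses are clear. Left translates are bounded because $gWFW\subseteq VgFV$ for $W=V\cap g^{-1}Vg$, and right translates are handled in the same way.

Let $A,B$ be bounded and let $V$ be an identity neighbourhood. Choose an identity neighbourhood $W$ such that $W^2$ is bounded and contained in $V$. Take finite sets $E,F$ with $A\subseteq WEW$ and $B\subseteq WFW$. The set $EW^2F$ is bounded, so it lies in $WDW$ for some finite $D$. Then $AB\subseteq VDV$. ∎

**Lemma 2.2.** *Let $S$ be a symmetric generating set of $G$ containing a symmetric identity neighbourhood $V$. Let $H\le L$ in $\mathcal N(G)$ satisfy $L\cap S^3\subseteq HV$. Then $K=L\cap HV$ belongs to $\mathcal N(G)$, the factor $K/H$ is $V$-small, and $L/K$ is discrete.*

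*Proof.* We have $K=H(L\cap V)$, so $K$ is symmetric. The set $(L\cap V)^2$ and the sets $s(L\cap V)s^{-1}$ for $s\in S$ lie in $L\cap S^3\subseteq K$. Hence $K$ is a normal subgroup of $G$. It contains $L\cap V$, so it is open in $L$, and therefore closed. ∎

**Lemma 2.3.** *Let $W$ be a symmetric open identity neighbourhood, and let $B\subseteq WFW$ with $F$ finite. For $N\in\mathcal N(G)$ put*
$$\tau(N)=F\cap NW^2 .$$

(a) *If $\tau(L)\subseteq\tau(N)$, then $L\cap B\subseteq NW^4$.*

(b) *If $\mathcal D$ is directed and $L=\overline{\bigcup\mathcal D}$, then $\tau(L)=\tau(N)$ for some $N\in\mathcal D$.*

(c) *If $\mathcal F$ is filtering, there is $N\in\mathcal F$ with $N\cap B\subseteq N'W^4$ for all $N'\in\mathcal F$.*

*Proof.* (a) Write $x\in L\cap B$ as $w_1fw_2$ with $w_1,w_2\in W$ and $f\in F$. Then $f\in WLW=LW^2$, so $f\in NW^2$. Hence $x\in NW^4$.

(b) Since $W^2$ is open, $LW^2=\bigcup_{N\in\mathcal D}NW^2$. Now use that $F$ is finite and $\mathcal D$ is directed.

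(c) Choose $N\in\mathcal F$ with $|\tau(N)|$ least. Given $N'\in\mathcal F$, take $N''\in\mathcal F$ inside $N\cap N'$. Then $\tau(N)=\tau(N'')\subseteq\tau(N')$, and (a) applies. ∎

Part (c) gives an approximation on one side only. This is not enough to take limits, because a Polish group need not be complete in its left uniformity. Normality lets us approximate on both sides at once.

**Lemma 2.4.** *Suppose $G$ has a bounded identity neighbourhood. Let $\mathcal F\subseteq\mathcal N(G)$ be filtering, $B$ bounded, and $V$ an identity neighbourhood. There is $N\in\mathcal F$ such that*
$$N'\cap xV\cap Vx\ne\emptyset\qquad\text{for all }x\in N\cap B\text{ and all }N'\in\mathcal F .$$

*Proof.* Choose a bounded symmetric identity neighbourhood $W$ with $W^3\subseteq V$, and a finite $F$ with $B\subseteq WFW$. Put
$$W'=W\cap\bigcap_{f\in F}f^{-1}Wf .$$
The set $WBW$ is bounded. By Lemma 2.3(c), applied with a neighbourhood whose fourth power lies in $W'$, there is $N\in\mathcal F$ with $N\cap WBW\subseteq N'W'$ for all $N'\in\mathcal F$.

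Let $x=w_1fw_2\in N\cap B$, with $w_1,w_2\in W$ and $f\in F$, and let $N'\in\mathcal F$. The conjugate $w_2xw_2^{-1}$ lies in $N\cap WBW$. So $w_2xw_2^{-1}u\in N'$ for some $u\in W'$. Conjugating back gives
$$y:=xw_2^{-1}uw_2=w_1fuw_2\in N' .$$
Both $x^{-1}y=w_2^{-1}uw_2$ and $yx^{-1}=w_1(fuf^{-1})w_1^{-1}$ lie in $W^3\subseteq V$. ∎

**Proposition 2.5.** *Let $G$ be Polish or locally compact, with a bounded identity neighbourhood. Let $\mathcal F\subseteq\mathcal N(G)$ be filtering and put $M=\bigcap\mathcal F$. For every bounded set $B$ and every identity neighbourhood $V$, there is $N\in\mathcal F$ with $N\cap B\subseteq MV$.*

*Proof.* We may assume that $V$ is open. If $G$ is locally compact, the compact set $\overline B\setminus MV$ is disjoint from $\bigcap\mathcal F$. It is therefore disjoint from some member of $\mathcal F$.

Now let $G$ be Polish. We use a Mittag-Leffler argument. Choose a base $V_0\supseteq V_1\supseteq\cdots$ of symmetric identity neighbourhoods such that $V_0$ is bounded, $\overline{V_0}\subseteq V$, and $V_{j+1}^2\subseteq V_j$. For $j\ge1$, let $N_j\in\mathcal F$ be given by Lemma 2.4 for the bounded set $BV_0$ and the neighbourhood $V_j$. We claim that $N=N_1$ works.

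Let $x_1\in N_1\cap B$. Recursively choose
$$x_{j+1}\in N_{j+1}\cap x_jV_j\cap V_jx_j .$$
This is possible because $x_j\in N_j$ and $x_j\in x_1V_1\cdots V_{j-1}\subseteq BV_0$.

For $i<j$, both $x_i^{-1}x_j$ and $x_jx_i^{-1}$ lie in $V_{i-1}$. A Polish group is complete in its two-sided uniformity, so $(x_j)$ converges to some $x\in x_1\overline{V_0}$.

Fix $N'\in\mathcal F$. By the choice of $N_j$ there are elements $y_j\in N'\cap x_jV_j$. They converge to $x$, so $x\in N'$. Thus $x\in M$, and $x_1\in x\overline{V_0}\subseteq MV$. ∎

## 3. Proofs of Theorems A and B

Write $[H,L]=\{N\in\mathcal N(G):H\le N\le L\}$ for an interval in $\mathcal N(G)$.

**Lemma 3.1.** *Let $\rho:[H,L]\to\mathbb Z$ be non-decreasing. There are $r\le\rho(L)-\rho(H)$ and a series*
$$H=A_0\le D_0\le A_1\le D_1\le\dots\le A_r\le D_r=L$$
*in $\mathcal N(G)$ with the following properties.*

- *Each $A_j/D_{j-1}$ is trivial or chief.*
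- *For each $j$ there is a non-empty chain $\mathcal C_j\subseteq[H,L]$ on which $\rho$ is constant, with $A_j=\bigcap\mathcal C_j$ and $D_j=\overline{\bigcup\mathcal C_j}$.*

*Proof.* Take a maximal chain $\mathcal C$ in $[H,L]$; it contains $H$ and $L$. Let $\mathcal C_0,\dots,\mathcal C_r$ be the non-empty level sets of $\rho$ on $\mathcal C$, in increasing order, and define $A_j,D_j$ as stated. A closed normal subgroup strictly between $D_{j-1}$ and $A_j$ would be comparable with every member of $\mathcal C$ but would lie in no $\mathcal C_i$. This contradicts maximality. ∎

Let $G$ be admissible. Shrinking $V$, assume that it is bounded and symmetric. Fix a bounded symmetric generating set $S\supseteq V$ and a symmetric open identity neighbourhood $W$ with $W^5\subseteq V$. By Lemma 2.1 there is a finite $F$ with $S^3\subseteq WFW$. Define $\tau$ as in Lemma 2.3, with $B=S^3$.

**Proof of Theorem A.** We show that $c=|F|$ works. Let $H\le L$ be consecutive terms of the given series, and apply Lemma 3.1 with $\rho(N)=|\tau(N)|$.

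Fix $j$. The function $\tau$ is constant on $\mathcal C_j$, and by Lemma 2.3(b) its value there is $\tau(D_j)$. By Proposition 2.5 there is $N\in\mathcal C_j$ with $N\cap S^3W^4\subseteq A_jW$. Lemma 2.3(a) gives $D_j\cap S^3\subseteq NW^4$. Hence
$$D_j\cap S^3\subseteq (N\cap S^3W^4)W^4\subseteq A_jW^5\subseteq A_jV .$$
By Lemma 2.2, the factor $D_j/A_j$ divides into a $V$-small factor followed by a discrete one.

We obtain a series from $H$ to $L$ with $3r+2$ factors, where $r\le\rho(L)-\rho(H)$. At most $r$ of these factors are neither $V$-small nor discrete, and those are chief. Summing over the $m$ factors of the given series proves the theorem. ∎

**Proof of Theorem B.** For (1), Proposition 2.5 gives $N\in\mathcal F$ with $N\cap S^3\subseteq MV$. For (2), Lemma 2.3(a) and (b) give $N\in\mathcal D$ with $L\cap S^3\subseteq NV$. In both cases, apply Lemma 2.2.

For (3) we use the refinement theorem [RW22, Theorem 1.14]. It states that, given a chief block $\mathfrak a$ and a normal series $(G_i)$ of a Polish group, there is exactly one $i$ such that $\mathfrak a$ has a representative $K/H$ with $G_{i-1}\le H<K\le G_i$.

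Suppose that the series is essentially chief and $\mathfrak a$ is non-negligible. If $G_i/G_{i-1}$ were bounded or discrete, the same would hold for $K/H$. So $G_i/G_{i-1}$ is chief and equals $K/H$. Thus $\mathfrak a$ is represented by exactly one factor. An essentially chief series exists by Theorem A, so there are only finitely many non-negligible blocks. ∎

Two examples show the limits of Theorem A.

**Example 3.2 (bounded factors cannot be made compact).** The group $\mathrm{Sym}(\mathbb N)^{\mathbb N}$ is Roelcke precompact, and its closed normal subgroups are the subproducts. Every normal series therefore has a factor that is an infinite subproduct. Such a factor is not compact, discrete or chief.

**Example 3.3 (coarse boundedness is not enough).** A set is *coarsely bounded*, in Rosendal's sense, if it has finite diameter for every continuous left-invariant pseudometric. Let $G=\ell^2\rtimes\mathbb Z$, where the generator acts on real Hilbert space by the scalar $2$. The unit ball and this generator form a coarsely bounded generating neighbourhood.

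Every closed normal subgroup of $G$ either contains $\ell^2$ or is a closed linear subspace of it. In a normal series, let $H$ be the last term that is a subspace of infinite codimension, and let $L$ be the next term. Then $L/H$ is neither discrete nor chief. It is also not coarsely bounded in $G/H$. Indeed, $G/H$ acts isometrically on the hyperbolic upper half-space over $\ell^2/H$, and $L/H$ has unbounded orbits there.

## 4. Proof of Theorem C

Fix a Cayley–Abels graph of degree $d$, and let $U_v\le G$ be the stabiliser of a vertex $v$. By the Gleason–Yamabe theorem [MZ], $U_v$ has a largest compact normal subgroup $R_v$, and $U_v/R_v$ is a Lie group with finitely many components. Its identity component is $G^\circ R_v/R_v$, which has dimension $n$.

**Lemma 4.1.** *For all vertices $v,w$ we have $R_v\cap U_w\le R_w$.*

*Proof.* Put $\Lambda=U_w/R_w$. Neither $\Lambda$ nor $\Lambda^\circ$ has a non-trivial compact normal subgroup. The image $C$ of $R_v\cap U_w$ in $\Lambda$ is compact and is normalised by $\Lambda^\circ$. Hence $C\cap\Lambda^\circ=1$, and so $C$ lies in the centraliser $Z$ of $\Lambda^\circ$.

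The subgroup $Z\cap\Lambda^\circ$ is central and of finite index in $Z$. By Schur's theorem the commutator subgroup of $Z$ is finite. It is normal in $\Lambda$, so it is trivial.

Thus the finitely many conjugates of $C$ lie in the abelian group $Z$. Their product is a compact normal subgroup of $\Lambda$, so $C=1$. ∎

Fix $v$, and write $U=U_v$ and $R=R_v$. Let $X$ be the set of neighbours of $v$, and let $X_1,\dots,X_t$ be the $U$-orbits on $X$. For $N\in\mathcal N(G)$, the group $N\cap R$ is normal in $U$. Its orbits on $X_i$ therefore have a common length $a_i(N)$.

Let $\Omega(a)$ be the number of prime factors of $a$, counted with multiplicity. Define
$$\lambda(N)=\sum_i\Omega(a_i(N)),\qquad \delta(N)=\dim\big((N\cap U)R/R\big).$$
If $H\le L$, then $a_i(H)$ divides $a_i(L)$. So $\lambda(H)\le\lambda(L)$, and equality forces $H\cap R$ and $L\cap R$ to have the same orbits on $X$. Since $\Omega(a)\le a/2$ for all $a\ge1$,
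$$0\le\lambda\le\lfloor d/2\rfloor,\qquad 0\le\delta\le n. \tag{4.1}$$

In the next two lemmas, a *series* consists of members of $\mathcal N(G)$, and each of its factors is compact, discrete or chief.

**Lemma 4.2.** *Let $H\le L$ in $\mathcal N(G)$ with $L^\circ\le H$. For some $r\le\lambda(L)-\lambda(H)$, there is a series from $H$ to $L$ with $3r+2$ factors. Its first factor is compact, and at most $r$ factors are large.*

*Proof.* Apply Lemma 3.1 with $\rho=\lambda$. Fix $j$ and write $\mathcal C,A,D$ for $\mathcal C_j,A_j,D_j$. It suffices to show that $K=A(D\cap R)$ is open in $D$ and normal in $G$, since then $K/A$ is compact and $D/K$ is discrete.

The group $(D\cap U)/(D\cap R)$ is a Lie group. As $D\cap R$ is compact, the identity component of this quotient is the image of $D^\circ$. Hence $D^\circ(D\cap R)$ is open in $D$. Since $D^\circ\le L^\circ\le A$, the subgroup $K$ is open in $D$.

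The groups $N\cap R$ with $N\in\mathcal C$ all have the same orbits on $X$. By compactness of $R$, their intersection $A\cap R$ has these orbits too.

The same is true of $D\cap R$. To see this, let $R'$ be the kernel of the action of $R$ on $X$. The subgroup $D^\circ(D\cap R')$ is closed and of finite index in $D^\circ(D\cap R)$, so it is open in $D$. Since $\bigcup\mathcal C$ is dense in $D$, each $x\in D\cap R$ lies in $ND^\circ(D\cap R')=N(D\cap R')$ for some $N\in\mathcal C$. Then $x\in(N\cap R)R'$, as required.

For every neighbour $w$ of $v$, Lemma 4.1 now gives
$$D\cap R_v=(A\cap R_v)(D\cap R_v\cap U_w)\subseteq A(D\cap R_w).$$
By vertex-transitivity this holds for every ordered pair of adjacent vertices. As the graph is connected, $A(D\cap R_w)$ does not depend on $w$. So $K$ is normal in $G$. ∎

The next lemma is a variant of [RW18a, Lemma 4.2].

**Lemma 4.3.** *Let $H\le L$ in $\mathcal N(G)$, with $L/H$ a connected Lie group of dimension $e>0$. There is a series from $H$ to $L$ with $2e$ factors, the last of which is compact. At most $e$ factors are large, and at most $e/3$ are both large and non-abelian.*

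*Proof.* By induction on $e$, we may assume that $M=L/H$ has no proper non-trivial closed connected $G$-invariant subgroup. Every proper closed $G$-invariant subgroup of $M$ is then discrete. We may pad a series at the top with trivial factors.

Suppose $M$ is abelian. Then it is a torus or a vector group. A torus is a single compact factor. A vector group is either chief or contains a non-trivial discrete invariant subgroup. Such a subgroup spans $M$, so it gives a discrete factor followed by a compact one.

Suppose $M$ is non-abelian. Its commutator subgroup is then dense, so $M$ is not soluble and $e\ge3$. Discrete normal subgroups of $M$ are central. Hence $Z(M)$ is discrete and $M/Z(M)$ is chief. ∎

**Proof of Theorem C.** Let $H\le L$ be consecutive terms of the given series. Define $H\le H'\le L'\le L$ by letting $L'/H=(L/H)^\circ$, and letting $H'/H$ be the largest compact normal subgroup of $L'/H$. Put $e=\dim(L'/H')$.

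The group $(L\cap U)/(H\cap U)$ is isomorphic to an open subgroup of $L/H$. Its quotient by the compact image of $L\cap R$ is a Lie group of dimension $\delta(L)-\delta(H)$. Therefore $e\le\delta(L)-\delta(H)$.

The factor $H'/H$, together with Lemma 4.3 if $e>0$, gives a series from $H$ to $L'$ with $2e+1$ factors, the last compact. Lemma 4.2 gives a series from $L'$ to $L$ with $3r+2$ factors, the first compact, where $r\le\lambda(L)-\lambda(H)$.

Merge the two compact factors that meet at $L'$. The result has $2+2e+3r$ factors. At most $e+r$ are large, and at most $e/3+r$ are large and non-abelian.

Sum over the $m$ original factors and use (4.1). This gives the bounds on the length and on the number of large factors. It also shows that at most $\lfloor n/3\rfloor+\lfloor d/2\rfloor$ factors are large and non-abelian. By Theorem B(3), every non-negligible block is represented by one of these. ∎

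## 5. Proof of Theorem D

Call $N\in\mathcal N(G)$ a *waist* if it is comparable with every member of $\mathcal N(G)$. If $N$ is a waist, then preimages of waists of $G/N$ are waists of $G$.

Say that a factor has type $\mathsf C$ if it is infinite and compact, type $\mathsf D$ if it is infinite and discrete, and type $\mathsf L$ if it is large, non-abelian and chief. We build a tower of waists in which each increase of the degree by $2$ adds one factor of each type.

Write $J^{(X)}$ for the group of finitely supported functions $X\to J$, and $g_x$ for the element $g\in J$ placed at coordinate $x$. We use the following standard fact.

$(\ast)$ *Let $J$ be a non-abelian simple group. Suppose that $J^{(X)}$ is normal in a group $G$, that it has trivial centraliser in $G$, and that $G$ permutes its factors transitively. Then every non-trivial normal subgroup of $G$ contains $J^{(X)}$.*

### 5.1. Stages

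Fix $k\ge7$. Let $Q=\langle q_1\rangle*\langle q_2\rangle*\langle q_3\rangle$ be the free product of three groups of order $2$. Put $q_4=q_5=q_6=q_3$, and put $q_i=1$ for $7\le i\le k$.

A *stage of level $j$* is a second countable totally disconnected locally compact group $G$, equipped with a compact open subgroup $U$, elements $s_1,\dots,s_k$ with $s_i^2=1$, and a continuous homomorphism $\pi:G\to Q$, such that:

- (i) $G=\langle U,s_1,\dots,s_k\rangle$, $\pi(U)=1$ and $\pi(s_i)=q_i$;
- (ii) $|U:U\cap s_iUs_i|$ equals $2$ for $i\le j$ and equals $1$ for $i>j$;
- (iii) the preimage of each finite subgroup of $Q$ is a directed union of compact open subgroups;
- (iv) $G$ has no non-trivial compact normal subgroup.

The group $Q$, with $U=1$ and $s_i=q_i$, is a stage of level $0$. Conditions (i) and (ii) give a Cayley–Abels graph on $G/U$ of degree at most $k+j$.

If $P$ is a compact open subgroup of a stage $G$, then by (iv) every non-trivial normal subgroup of $G$ has only infinite orbits on $G/P$. In particular, $G/P$ is infinite and $G$ acts faithfully on it.

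In both steps below, $\pi$ is extended by composing it with the projection to $G$.

**Lemma 5.1.** *Let $G$ be a stage of level $j-1<k$. There is a stage $G'=B\rtimes G$ of level $j$ with waists $M<B$ such that $M$ has type $\mathsf L$ and $B/M$ has type $\mathsf C$.*

*Proof.* Put $l=7$ if $j\ne7$, and $l=1$ if $j=7$. By (iii), the subgroup $P=\langle U,s_j,s_l\rangle$ is compact and open. Let $X=G/P$, with base point $x$. In $\mathrm{Sym}(5)$ put
$$O=\langle(12),(34)\rangle,\qquad a=(45),\qquad c=(13)(24).$$
Then $|O:O\cap aOa|=2$, the element $c$ normalises $O$, and $\langle O,a,c\rangle=\mathrm{Sym}(5)$.

Let $B$ be the group of functions $X\to\mathrm{Sym}(5)$ with all but finitely many values in $O$, topologised so that $O^X$ is compact and open. In $G'=B\rtimes G$ put
$$U'=O^X\rtimes U,\qquad s_j'=a_xs_j,\qquad s_l'=c_xs_l,$$
and $s_i'=s_i$ for all other $i$.

The elements $a_x$ and $c_x$ commute with $P$, so each $s_i'$ has square $1$. Since $c_x$ normalises $U'$, the indices in (ii) are unchanged for $i\ne j$. Since $s_j$ normalises $U'$, the $j$-th index becomes $|U':U'\cap a_xU'a_x|=2$. This proves (ii).

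Let $H=\langle U',s_1',\dots,s_k'\rangle$. Conjugation by $O_x$, $s_j'$ and $s_l'$ generates all inner automorphisms of $\mathrm{Sym}(5)_x$. So $H\cap\mathrm{Sym}(5)_x$ is normal in $\mathrm{Sym}(5)_x$. It contains a transposition, so it is the whole factor. Since $H$ projects onto $G$, it contains every coordinate factor. It also contains $O^X$, so $H=G'$. This proves (i).

For (iii), use the subgroups $(\mathrm{Sym}(5)^F\times O^{X\setminus F})\rtimes C$, where $C\le G$ is compact and open and $F\subseteq X$ is finite and $C$-invariant.

Let $M=B\cap\mathrm{Alt}(5)^X$, which is the closure of $\mathrm{Alt}(5)^{(X)}$. By $(\ast)$, every non-trivial closed normal subgroup of $G'$ contains $M$. As $1<O\cap\mathrm{Alt}(5)<\mathrm{Alt}(5)$ and $X$ is infinite, $M$ is large. So $M$ is a waist of type $\mathsf L$, and (iv) holds.

The sign map gives $B/M\cong\mathbb F_2^X$, which has type $\mathsf C$. Write $e_z$, for $z\in X$, for its coordinate vectors. Let $N\in\mathcal N(G')$ with $N\not\le B$. Taking commutators shows that $N/M$ contains $e_z+e_{gz}$ for every $g$ in the image of $N$ in $G$. This image has infinite orbits on $X$, so we can let $gz$ leave every finite set. In the limit we get $e_z\in N/M$ for all $z$, and hence $N\ge B$. So $B$ is a waist. ∎

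For a stage $G$, now put $P=\langle U,s_3,s_4,s_5,s_6\rangle$ and $P^+=P\cap\ker\pi$. Both are compact and open, and $|P:P^+|=2$. Let $Y=G/P^+$.

**Lemma 5.2.** *Let $G$ be a stage of level $j$. Let $J=\langle a,b\rangle$ be a non-abelian simple group with $|J|>|P^+:U|$. Give $J^{(Y)}$ the discrete topology and put $G'=J^{(Y)}\rtimes G$. Then $J^{(Y)}$ is a waist of type $\mathsf D$. For suitable generators, $G'$ satisfies (i), (ii) and (iv) at level $j$. If $J$ is finite, it also satisfies (iii).*

*Proof.* The waist property and (iv) follow from $(\ast)$. For finite $J$, condition (iii) follows as in Lemma 5.1.

Let $y\in Y$ be the base point and let $y'=s_3y$. These two points are fixed by $P^+$ and interchanged by each of $s_3,\dots,s_6$. Keep the subgroup $U$. Put $(g_3,g_4,g_5,g_6)=(1,a,b,ab)$ and
$$s_i'=(g_i)_y(g_i^{-1})_{y'}\,s_i\qquad(3\le i\le6),$$
with $s_i'=s_i$ otherwise. Each $s_i'$ has square $1$. The added factors commute with $U$, so (ii) is preserved.

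It remains to prove generation. Let $H=\langle U,s_1',\dots,s_k'\rangle$ and $H_0=H\cap(J_y\times J_{y'}\times P^+)$. The elements $s_i's_3'$ show that the projection of $H_0$ to $J\times J$ contains $(g,g^{-1})$ for $g=a,b,ab$. This projection therefore maps onto both factors and contains $(1,a^{-1}b^{-1}ab)\ne1$. By simplicity it is all of $J\times J$.

It follows that $I=H\cap(J_y\times J_{y'})$ is normal in $J\times J$. Since $U\le H_0$, the preimage of $U$ under $H_0\to P^+$ is $I\times U$. Hence
$$|J\times J:I|\le|P^+:U|<|J|,$$
which forces $I=J\times J$. As $H$ projects onto $G$, we conclude that $H=G'$. ∎

Thompson's group $T$ is infinite and simple [CFP], is generated by two elements [LS], and has $H_2(T;\mathbb Z)\cong\mathbb Z^2$ [GS].

Start with $Q$ and apply Lemmas 5.1 and 5.2 alternately, $k$ times each. In Lemma 5.2 use sufficiently large alternating groups, except the last time, when we take $J=T$. The result is a group
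$$\overline G=T^{(Y)}\rtimes G_*$$
of degree at most $2k$, where $G_*$ is a stage of level $k$. It has a chain of waists whose factors, from the bottom, have types $(\mathsf{DLC})^k\mathsf D$. The top factor is $Q$.

**Proof of Theorem D(2).** The group $\overline G\times\mathrm{PSL}_2(\mathbb R)^n$ has $\dim^\infty=3n$ and degree at most $2k$. Since $\mathrm{PSL}_2(\mathbb R)$ is non-abelian and simple, every closed normal subgroup is a product of closed normal subgroups of the $n+1$ factors. So a chief factor is non-trivial in exactly one coordinate. Associated chief factors are non-trivial in the same coordinate and are associated there.

In $\overline G$, a chief factor $K/H$ between two waists is associated to no other chief factor $K'/H'$. Indeed, either $K'\le H$ or $H'\ge K$, and in both cases $\overline{KH'}\ne\overline{K'H}$.

The $k$ factors of type $\mathsf L$ and the $n$ simple Lie factors therefore give $n+k$ distinct non-negligible blocks. By Theorem C there are no others, and the degree is exactly $2k$. ∎

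### 5.2. Adding an identity component

Let $\Pi$ be the additive group of real polynomials in $t$ of degree at most $n$, modulo the integer constants. Let $\Pi_i$ be the image of the polynomials of degree at most $i$. Thus $\Pi_0=\mathbb R/\mathbb Z$ and $\Pi_i/\Pi_{i-1}\cong\mathbb R$.

Let $q_1,q_2,q_3$ act on $\Pi$ through the substitutions
$$t\mapsto1-t,\qquad t\mapsto\sqrt2-t,\qquad t\mapsto-t .$$
Then $Q$ acts on each $\Pi_i/\Pi_{i-1}$ by signs. We claim:

$(\ast\ast)$ *A closed $Q$-invariant subgroup of $\Pi$ that contains a polynomial $p$ of degree $i\ge1$ contains $\Pi_{i-1}$.*

Such a subgroup is invariant under translations of $t$ by $\mathbb Z+\sqrt2\,\mathbb Z$, and hence under all translations. So it contains $p(t+h)-p(t)$ for all $h\in\mathbb R$. These polynomials have degree at most $i-1$, and their coefficient of $t^{i-1}$ takes every real value. The claim follows by induction on $i$.

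Let $\widetilde T$ be the universal central extension of $T$. It is perfect, with kernel $Z\cong\mathbb Z^2$. Choose a homomorphism $\psi:Z\to\Pi$ whose image is dense in the image of $\mathbb Rt^n$.

Let $G_*$ act on $\Pi$ through $\pi$. The stabiliser $P^+$ of $y\in Y$ acts trivially. So there is a $G_*$-equivariant homomorphism
$$\phi:Z^{(Y)}\to\Pi,\qquad \phi(z_{gy})=g\psi(z).$$
Its image is dense, by $(\ast\ast)$ when $n\geq 1$ and by the choice of $\psi$ when $n=0$. Give $\widetilde T^{(Y)}$ the discrete topology and define
$$E=\big(\Pi\times\widetilde T^{(Y)}\big)\big/\{(-\phi(z),z):z\in Z^{(Y)}\},\qquad G=E\rtimes G_* .$$

Then $\Pi$ is an open central subgroup of $E$, with $G^\circ=\Pi$ and $G/\Pi=\overline G$. So $G$ is compactly generated, $\dim^\infty G=n$, and $\deg G\le2k$. The commutator subgroup of $E$ is the image of $\widetilde T^{(Y)}$, which is dense in $E$.

Let $N\in\mathcal N(G)$ with $N\not\le\Pi$. Applying $(\ast)$ in $\overline G$ gives $E=(N\cap E)\Pi$. As $\Pi$ is central in $E$, the group $N$ contains the commutator subgroup of $E$, and so $N\ge E$. Thus $\Pi$ is a waist, and by $(\ast\ast)$ so is each $\Pi_i$. We still write $\pi$ for the projection $G\to Q$.

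**Lemma 5.3.** *Let $Q_1$ be an infinite normal subgroup of $Q$. Every series in $\mathcal N(G)$ from $1$ to $\pi^{-1}(Q_1)$ with compact, discrete or chief factors has length at least $2n+3k+2$.*

*Proof.* Fix such a series. For $1\le i\le n$, choose a closed subgroup strictly between $\Pi_{i-1}$ and $\Pi_i$, taking a term of the series if there is one. This subgroup is normal in $G$, and it divides $\Pi_i/\Pi_{i-1}$ into a copy of $\mathbb Z$ and a circle.

Together with the waists constructed above up to $\ker\pi$, and with $\pi^{-1}(Q_1)$, these subgroups form a chain. Every member of this chain is comparable with every term of the given series. Call the factors of the chain *layers*. Their types are
$$\mathsf C\,(\mathsf{DC})^n\,(\mathsf{DLC})^k\,\mathsf D .$$
There are $2n+3k+2$ layers, and consecutive layers have different types.

The given series cuts each layer into finitely many pieces. In each layer choose an infinite piece. It has the same type as the layer, since layers of type $\mathsf L$ cannot be cut.

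Each chosen piece lies within one factor of the given series. A factor containing the chosen pieces of two consecutive layers would not be chief. It would also be neither compact nor discrete, since the two pieces have different types. So the chosen pieces lie in distinct factors. ∎

**Proof of Theorem D(1).** Choose normal subgroups $Q_1<\dots<Q_m=Q$ such that $Q_1$ and all $Q_i/Q_{i-1}$ are infinite. For $i<m$, one can take $Q_i$ to be the $(m-i)$-th derived subgroup of the free subgroup of index $2$ in $Q$.

Let $C$ be an infinite second countable profinite group. The group $G\times C^{m-1}$ has $\dim^\infty=n$ and degree at most $2k$. Consider its normal series
$$G_0=1,\qquad G_i=\pi^{-1}(Q_i)\times C^{i-1}\quad(1\le i\le m).$$

By Lemma 5.3, an essentially chief refinement has at least $2n+3k+2$ factors below $G_1$. For $i\ge2$, the factor $G_i/G_{i-1}\cong(Q_i/Q_{i-1})\times C$ is not compact, discrete or chief, so it contributes at least two factors. The total is at least $2m+2n+3k$. By Theorem C, the degree is therefore exactly $2k$. ∎
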